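\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\begin{center}
{\Large\bf The Lieb--Schultz--Mattis theorem and the quantized\\[2mm]
Hall conductance for power-law interactions}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H$ be a charge conserving spin Hamiltonian on a $d$-dimensional discrete torus, with two-body interactions bounded by $|x-y|^{-\alpha}$. Suppose that $H$ has a unique ground state and a spectral gap. We prove for all $d$ and all $\alpha>d$ that, on a large torus, translation invariance forces the charge per cross-section to be an integer. This is the Lieb--Schultz--Mattis theorem. We also prove for $d=2$ and all $\alpha>2$ that the Hall conductance is asymptotically an integer. Both results cover dipolar interactions in the plane. They follow from the construction of a gapped Hamiltonian with almost the same ground state, whose range is a fractional power of the size of the torus.
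\end{abstract}

\section{Introduction}

The Lieb--Schultz--Mattis theorem states that a translation invariant spin system at fractional filling cannot have a unique gapped ground state. The quantization of the Hall conductance is a second integrality statement which follows from a gap and charge conservation. Both are well understood for short-range interactions \cite{LSM}, \cite{Osh}, \cite{Has1}, \cite{NS}, \cite{HM}, \cite{BBDF}. For Rydberg atoms, polar molecules and trapped ions the interaction decays only like $|x-y|^{-\alpha}$. It has been an open question for which $\alpha$ the theorems survive, see \cite{Ma}, \cite{ZL} and \cite{LYZZ}. We prove both in the whole range $\alpha>d$ in which the interaction is summable.

The setting is as follows. Let $\Lambda=\prod_{j=1}^d\Z/L_j\Z$, where $L_1=L$ and $L/2\le L_j\le 2L$. Write $|x-y|$ for the $\ell_\infty$-distance on this torus. Each site carries a copy of $\mathbb C^\nu$ and a copy $q_x$ of a fixed self-adjoint matrix $q$ with integer spectrum. Put $Q_X=\sum_{x\in X}q_x$ and $Q=Q_\Lambda$. An operator is called {\bf neutral} if it commutes with $Q$. Let $\alpha>d$ and
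\[
H=E+\sum_xh_x+\sum_{\{x,y\}}h_{xy},\qquad \|h_x\|\le1,\qquad\|h_{xy}\|\le|x-y|^{-\alpha},
\]
where the terms are self-adjoint, neutral and act on the indicated sites. The constant $E$ is such that $\min\sigma(H)=0$. We always assume that $0$ is a simple eigenvalue, with unit eigenvector $\Omega$, and that the rest of the spectrum lies in $[\gamma,\infty)$, where $\gamma\in(0,1]$. Inner products are linear in the second variable and $\ex A=(\Omega,A\Omega)$. All constants, including $L_0$ below, depend only on $d,\alpha,\gamma,\nu,q$ and on the displayed parameters.

Let $\mathcal T$ be the translation by one step in the first direction.

\begin{thm}\label{tLSM}
There exists an $L_0$ such that the following is valid. If $L\ge L_0$ and $H$ commutes with $\mathcal T$, then $\ex Q/L\in\Z$.
\end{thm}

Next let $d=2$ and $L_1=L_2=L$. The currents and the Hall conductance are
\[
J_k=\sum_{\{x,y\}}\frac{x_k-y_k}{L}\,i[q_x,h_{xy}],\qquad
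\sigma_H=2\operatorname{Im}\,(H^{-1}J_1\Omega,H^{-1}J_2\Omega).
\]
Here $x_k-y_k$ is taken in $(-\frac L2,\frac L2)$ and is replaced by $0$ if it equals $\frac L2$. The operator $H^{-1}$ is the inverse on $\Omega^\perp$ and vanishes on $\Omega$. This is the Kubo formula, and $2\pi\sigma_H$ is the conductance in units of $e^2/h$.

\begin{thm}\label{tHall}
Let $d=2$ and $L_1=L_2=L$. For all $\delta>0$ there exists an $L_0$ such that $\dist(2\pi\sigma_H,\Z)\le\delta$ whenever $L\ge L_0$.
\end{thm}

Theorem~\ref{tHall} requires neither translation invariance nor a gap at nonzero flux. Both theorems are deduced from the next one. Throughout we write
\[
\beta=\alpha-d,\qquad R=L^{1-\beta/(2\alpha)},\qquad \eta=L^dR^{-\alpha}=L^{-\beta/2}.
\]

\begin{thm}\label{tred}
If $L$ is large enough, then there exists a Hamiltonian $H'=\sum_{Y\subset\Lambda}\Phi_Y$, with $\Phi_Y$ self-adjoint, neutral and supported in $Y$, with the following properties.
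\begin{itemize}
\item[\rm(a)] $\Phi_Y=0$ if $\diam Y>CR$, and $\sum_{Y\ni y}|Y|\,\|\Phi_Y\|\le C$ for all $y\in\Lambda$.
\item[\rm(b)] $H'$ has a unique ground state $\Omega'$ and a gap at least $\gamma/2$. Moreover, $\|\Omega'-\Omega\|\le CL^{-\beta/8}$.
\item[\rm(c)] If $H$ commutes with $\mathcal T$, then $\Phi$ is covariant under $\mathcal T$.
\end{itemize}
\end{thm}

For short-range interactions Theorem~\ref{tLSM} goes back to Lieb, Schultz and Mattis \cite{LSM} if $d=1$. In higher dimensions it was proposed by Oshikawa \cite{Osh} and established by Hastings \cite{Has1} and Nachtergaele--Sims \cite{NS}.

For power-law interactions and $d=1$ it was obtained for $\alpha>2$ by Ma \cite{Ma}, Zhou--Li \cite{ZL} and Liu--Yi--Zhou--Zou \cite{LYZZ}. If $d\ge2$, then the best result known to us is that of Ma \cite{Ma}. For rotation invariant spin-spin couplings it requires $\alpha>\max(3d,4d-2)$. In the plane this means $\alpha>6$, whereas dipolar interactions have $\alpha=3$.

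Theorem~\ref{tHall} was proved for finite-range interactions by Hastings and Michalakis \cite{HM}. Bachmann, Bols, De Roeck and Fraas \cite{BBDF} derived both short-range theorems from one index theorem. We know of no earlier quantization theorem for interacting systems with dipolar couplings.

In some respects our hypotheses are more restrictive than those just mentioned. We treat two-body spin interactions only, while \cite{Ma} and \cite{LYZZ} allow few-body terms, and we obtain no rate in Theorem~\ref{tHall}. We do not know whether the theorems fail for some such spin system with $\alpha=d$.

The difficulty lies in the range $d<\alpha\le2d$. There the interactions of length comparable to $L$ may have total norm of order $L^{2d-\alpha}$, so they cannot be discarded as a small perturbation. The truncations of Kuwahara--Saito \cite{KS} and Li \cite{Li}, as well as the optimal locality bounds of Wang--Hazzard \cite{WH}, require $\alpha>2d$. Moreover, time-dependent interactions with $\alpha<2d$ can send signals in polylogarithmic time \cite{Tran}.

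Our starting point is an idea of ter Elst and Ouhabaz \cite{EO}. They observed that an estimate for the commutators of the Dirichlet-to-Neumann operator with Lipschitz functions is unaffected by a rotation of the generator in the complex plane. In this way they extended off-diagonal bounds from positive time to the right half-plane. In Section~\ref{S2} we do this for $H$, with Lipschitz functions of the \emph{spin configuration}. It follows that collective observables keep fluctuations of central limit size under the real-time evolution of a local excitation, up to a power of the time. On such states the interaction between two distant cubes of side $\ell$ has size $\ell^{d-\alpha}$ instead of $\ell^{2d-\alpha}$. In Section~\ref{Sann} we use this gain to construct operators of range $CR$ which almost annihilate $\Omega$. In Section~\ref{Sred} the sum of their squares is shown to dominate the long interactions, which gives Theorem~\ref{tred}. Theorems~\ref{tLSM} and~\ref{tHall} are proved in Sections~\ref{SLSM} and~\ref{SHall}.

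\section{Commutator estimates and complex time}\label{S2}

We first centre the interaction. For each $x$ let $(a_x^i)_i$ be a Hilbert--Schmidt orthonormal basis of the real space of self-adjoint operators $a$ at the site $x$ with $\ex a=0$. Since $\alpha>d$, one can rewrite $H$, up to a constant, as
\begin{equation}\label{ecentre}
\sum_xw_x+\sum_{\{x,y\}}w_{xy},\qquad w_{xy}=\sum_{i,j}g^{ij}_{xy}\,a^i_xa^j_y,
\end{equation}
with $\|w_x\|\le C$ and real coefficients $|g^{ij}_{xy}|\le C|x-y|^{-\alpha}$. If also $\ex{w_x}=0$, then the terms are uniquely determined by $H$ and $\Omega$. Hence they are neutral, and they are covariant under $\mathcal T$ if $H$ commutes with $\mathcal T$.

Choose an orthonormal basis at each site. The resulting product basis is indexed by configurations $s\in\{1,\dots,\nu\}^\Lambda$. We identify a real function $F$ of the configuration with its multiplication operator. Let $D_{xy}F(s)$ be the maximum of $|F(s)-F(s')|$ over all $s'$ which agree with $s$ outside $\{x,y\}$, and define
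\[
|\nabla F|^2=\sum_{x,y\in\Lambda}(1+|x-y|)^{-\alpha}\,(D_{xy}F)^2 .
\]
The sum includes $x=y$. Write $\Var F=\ex{F^2}-\ex F^2$. The basic commutator estimate is as follows.

\begin{lemma}\label{lcomm}
{\rm(a)} If $|\nabla F|\le1$ and $\zeta\in\mathbb C$ with $|\RRe\zeta|\le1$, then
\[
\|e^{\zeta F}He^{-\zeta F}-H-\zeta[F,H]\|\le C|\zeta|^2 .
\]
{\rm(b)} $\Var F\le C\ex{|\nabla F|^2}$ for all $F$. In particular,
\begin{equation}\label{elin}
\Big\|\sum_xb_xa_x^i\,\Omega\Big\|\le C\Big(\sum_xb_x^2\Big)^{1/2}
\end{equation}
for all $i$ and all real coefficients $b_x$.
\end{lemma}

\begin{proof}
The matrix of $H$ satisfies
\[
\sum_{s'}|H_{ss'}|\,|F(s)-F(s')|^2\le C|\nabla F|^2(s).
\]
Put $r=F(s)-F(s')$. If $|\nabla F|\le1$ and $H_{ss'}\ne0$, then $|r|\le2$ and hence $|e^{\zeta r}-1-\zeta r|\le C|\zeta|^2r^2$. So (a) follows from the Schur test.

Since $H\Omega=0$, the gap gives
\[
\gamma\Var F\le(F\Omega,HF\Omega)=-\tfrac12\sum_{s,s'}\overline{\Omega(s)}\,H_{ss'}\,\Omega(s')\,(F(s)-F(s'))^2 .
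\]
Now use $2|\Omega(s)\Omega(s')|\le|\Omega(s)|^2+|\Omega(s')|^2$. For (\ref{elin}) choose a product basis in which the $a^i_x$ are diagonal.
\end{proof}

Let $\mathcal F$ be the set of all $F$, in all product bases, with $|\nabla F|\le1$ and $\ex F=0$. For all $n\in\mathbb N$ define
\[
\|\psi\|_n=\sup_{F\in\mathcal F}\|(1+|F|)^n\psi\| .
\]
The proof of the next lemma is the argument of Aida and Stroock \cite{AS}. Concentration in gapped ground states was studied in \cite{KAAV}.

\begin{lemma}\label{lconc}
$\|\Omega\|_n\le C_n$ for all $n\in\mathbb N$.
\end{lemma}

\begin{proof}
Let $F\in\mathcal F$ and $|\lambda|\le1$. Put $\psi=e^{\lambda F}\Omega$ and $m(\lambda)=\ex{e^{\lambda F}}$. Then $e^{\lambda F}He^{-\lambda F}\psi=0$. As $[F,H]$ is skew-adjoint, Lemma~\ref{lcomm}(a) gives $(\psi,H\psi)\le C\lambda^2\|\psi\|^2$. Therefore
\[
\gamma\big(m(2\lambda)-m(\lambda)^2\big)\le C\lambda^2m(2\lambda).
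\]
For small $|\lambda|$ we iterate this and use $m(2^{-k}\lambda)^{2^k}\to e^{\lambda\ex F}=1$. We obtain
\[
m(\lambda)\le\prod_{k\ge1}(1-C4^{-k}\lambda^2)^{-2^{k-1}}\le C .
\]
So $F$ has a uniformly bounded exponential moment.
\end{proof}

We now apply the commutator estimate to the rotated generator $zH$. The exponential weights are those of Davies \cite{Dav}.

\begin{prop}\label{pcomplex}
If $|\nabla F|\le1$, $\lambda\in[-1,1]$ and $\RRe z>0$, then
\[
\|e^{\lambda F}e^{-zH}e^{-\lambda F}\|\le\exp\big(C\lambda^2|z|^2/\RRe z\big).
\]
\end{prop}

\begin{proof}
Let $r\in\R$. The operator $e^{irF}He^{-irF}$ is positive, so $H+ir[F,H]\ge-Cr^2$ by Lemma~\ref{lcomm}(a). Write $z=\tau+it$. A second application of that lemma gives
\[
\RRe\big(z\,e^{\lambda F}He^{-\lambda F}\big)\ge\tau\Big(H+i\frac{t\lambda}\tau[F,H]\Big)-C|z|\lambda^2\ge-C\lambda^2\frac{|z|^2}\tau .
\]
This bound on the numerical range implies the proposition.
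\end{proof}

For a local excitation one can go up to the imaginary axis.

\begin{cor}\label{creal}
Let $a$ be a one-site operator with $\|a\|\le1$. Then
\[
\|e^{itH}a\Omega\|_n\le C_n(1+|t|)^n
\]
for all $n\in\mathbb N$ and $t\in\R$.
\end{cor}

\begin{proof}
Put $\psi=a\Omega$. Changing one spin changes $F\in\mathcal F$ by at most $1$, so $\|\psi\|_n\le C_n$ by Lemma~\ref{lconc}. Moreover, $\|H^j\psi\|=\|\ad_H^j(a)\Omega\|\le C_j$, where $\ad_H=[H,\cdot\,]$.

Let $0<\RRe z\le2$. Apply Proposition~\ref{pcomplex} with $\lambda=(\RRe z)^{1/2}/(2+|z|)$ to the function $\frac n\lambda\log(1+\lambda|F|/n)$, whose gradient is at most $1$. This gives
\[
\|e^{-zH}\psi\|_n\le C_n(1+|z|)^n(\RRe z)^{-n/2}
\]
for all $n$. Let $\tau\in(0,1]$ and $\phi=H^je^{-(\tau-it)H}\psi$. By Cauchy's formula $\|\phi\|_{2n}\le C(1+|t|)^{2n}\tau^{-n-j}$. Also $\|\phi\|\le C_j$. Hence
\[
\|\phi\|_n\le\|\phi\|^{1/2}\|\phi\|_{2n}^{1/2}\le C(1+|t|)^n\tau^{-(n+j)/2}.
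\]
Insert this in Taylor's formula
\[
e^{itH}\psi=\sum_{j=0}^n\frac{1}{j!}H^je^{-(1-it)H}\psi+\frac1{n!}\int_0^1\tau^nH^{n+1}e^{-(\tau-it)H}\psi\,d\tau .
\]
The integrand is bounded by $C(1+|t|)^n\tau^{-1/2}$, and the corollary follows.
\end{proof}

Interactions are quadratic in the spins. They are controlled by the Hilbert--Schmidt norm of their coefficients, as in classical second order concentration inequalities \cite{GS}.

\begin{lemma}\label{lquad}
Let $X,Y\subset\Lambda$ be disjoint, fix $i,j$, and let $V=\sum_{x\in X,\,y\in Y}b_{xy}a^i_xa^j_y$ with real $b_{xy}$. Then there exist a product basis in which $V$ is diagonal and an $F\in\mathcal F$ in this basis such that
\[
|V-\ex V|\le C\Big(\sum b_{xy}^2\Big)^{1/2}(1+|F|)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\sum b_{xy}^2=1$. Diagonalize $\xi_x=a^i_x$ for $x\in X$ and $\xi_y=a^j_y$ for $y\in Y$. Extend $b$ by zero to a symmetric matrix $B$ on $X\cup Y$, so that $V=\frac12\xi\cdot B\xi$. Let $G$ be the Euclidean norm of $B\xi$ and let $r_x$ be that of the $x$-th row of $B$. Then $\sum r_x^2=2$,
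\[
D_{xy}V\le C\big(|(B\xi)_x|+|(B\xi)_y|+r_x+r_y\big)\quad\mbox{and}\quad D_{xy}G\le C(r_x+r_y).
\]
So $|\nabla V|\le C(1+G)$ and $|\nabla G|\le C$. Lemma~\ref{lcomm}(b), applied first to each $(B\xi)_x$ and then to $V$, gives $\ex{G^2}\le C$ and $\Var V\le C$.

Put $F_0=\max(|V-\ex V|^{1/2},1+G)$. Dividing an increment of $F_0^2$ by $F_0(s)+F_0(s')$ one sees that
\[
D_{xy}F_0\le(1+G)^{-1}D_{xy}V+D_{xy}G .
\]
Hence $|\nabla F_0|\le C$. Also $\ex{F_0}\le C$. Take $F=(F_0-\ex{F_0})/C$.
\end{proof}

\section{Almost annihilating operators}\label{Sann}

From now on $L$ is large, and $O(L^{-\infty})$ denotes a quantity of norm at most $C_nL^{-n}$ for every $n$. We use the Lieb--Robinson bound in the following form (\cite{Has2}, Theorem~1; see also \cite{HK}). Suppose that $\Phi_Y=0$ if $\diam Y>r$, and that $\sum_{Y\ni y}|Y|\,\|\Phi_Y\|\le v$ for all $y$. Let $\tau^\Phi$ be the Heisenberg dynamics of $\sum\Phi_Y$. If $A$ and $B$ have disjoint supports $X$ and $X'$, then
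\begin{equation}\label{eLR}
\|[\tau^\Phi_t(A),B]\|\le2\|A\|\,\|B\|\,|X|\,e^{-\dist(X,X')/r}\,(e^{2ev|t|}-1).
\end{equation}

Let $W$ be the sum of all $w_{xy}$ with $|x-y|>R$ and set $\varepsilon=\min(\beta,1)/20$. The aim of this section is the following decomposition of a spin operator.

\begin{prop}\label{pann}
For all $u\in\Lambda$ let $a_u$ be a self-adjoint operator at the site $u$ with $\|a_u\|\le1$ and $\ex{a_u}=0$. Then there are operators $c_u=\sum_Zc_{u,Z}$, with $c_{u,Z}$ supported in $Z$, such that
\begin{itemize}
\item[\rm(a)] $c_u+c_u^*=a_u$ and $\|c_u\Omega\|\le CL^{-d/2}$,
\item[\rm(b)] $c_{u,Z}=0$ unless $u\in Z$, $|Z|\le CL^\varepsilon$ and $\diam Z\le CR$,
\item[\rm(c)] $\sum_u\sum_{Z\ni y}\|c_{u,Z}\|\le CL^\varepsilon$ for all $y\in\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
We approximate the evolution of $a_u$ and then take its energy lowering part. Splitting the interaction at an intermediate length is an idea from \cite{FGCG}. Put
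\[
\ell=\lceil L^{\varepsilon/(d+3)}\rceil,\qquad T=\ell^{\min(\beta,1)/(16d+8)},\qquad M=\lceil T^2\rceil .
\]
Then $M^{2d+1}\le C\ell^{\min(\beta,1)/4}$. All times in Steps 1--3 lie in $[-T,T]$.

\step1 Divide each factor of $\Lambda$ into intervals with length in $[\ell,2\ell]$. This divides $\Lambda$ into boxes. The boxes form a discrete torus, whose $\ell_\infty$-distance we denote by $|p-p'|$. Let $H_0$ be the sum of the $w_x$ and of all $w_{xy}$ with $x,y$ in equal or adjacent boxes. It has range at most $4\ell\le R$. For a pair $e=\{p,p'\}$ with $|p-p'|\ge2$ let $W_e$ be the sum of all $w_{xy}$ with $x\in p$, $y\in p'$ and $|x-y|\le R$. Up to a constant, $H=H_0+\sum_eW_e+W$.

Each $W_e$ is a sum of at most $\nu^4$ operators $V$ as in Lemma~\ref{lquad}, with $(\sum b_{xy}^2)^{1/2}\le C\ell^{-\beta}|p-p'|^{-\alpha}$. Replace each of them by
\[
\widetilde V=(V-\ex V)\,\mathbf 1\big[\,|V-\ex V|\le\ell^{-\beta/2}|p-p'|^{-\alpha}\big]
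\]
and call the sum $\widetilde W_e$. It is self-adjoint and supported in $p\cup p'$. Moreover,
\begin{equation}\label{esmall}
\sum_{e\ni p}\|\widetilde W_e\|\le C\ell^{-\beta/2}.
\end{equation}
Where the indicator vanishes one has $C(1+|F|)^2\ge\ell^{\beta/2}$, with $F$ as in Lemma~\ref{lquad}. Therefore
\[
\|(V-\ex V-\widetilde V)\psi\|\le C_n\ell^{-n\beta/2}\|\psi\|_{2n+2}
\]
for all $n$ and $\psi$. Define $\widetilde H=H-\sum_e(W_e-\ex{W_e}-\widetilde W_e)$. Since $T^2\le\ell^{\beta/4}$, it follows from Lemma~\ref{lconc} and Corollary~\ref{creal} that $H-\widetilde H$ is $O(L^{-\infty})$ on the vectors $\Omega$ and $e^{itH}a_u\Omega$. Duhamel's formula then gives
\begin{equation}\label{etilde}
e^{it\widetilde H}\Omega=\Omega+O(L^{-\infty}),\qquad
e^{it\widetilde H}a_u\Omega=e^{itH}a_u\Omega+O(L^{-\infty}).
\end{equation}

\step2 For a set $Z$ of boxes let $Z^+$ be the set of boxes at distance at most $M$ from $Z$. Let $\tau^Z$ be the dynamics generated by the terms of $H_0$ which are supported in $Z^+$. The terms of $H_0$ which meet both $Z^+$ and its complement are at least $(M-1)\ell$ sites away from $Z$. So if $B$ is supported in $Z$, then (\ref{eLR}) implies
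\begin{equation}\label{eloc}
\tfrac d{dt}\tau^Z_t(B)=i[H_0,\tau^Z_t(B)]+O(L^{-\infty})\|B\| .
\end{equation}

Fix $u$ and let $p_u$ be its box. We define chains $\pi$ by recursion, together with sets $Z_\pi$, operators $A_\pi(t)$ and weights $b_\pi$. For the empty chain put $Z_\emptyset=\{p_u\}^+$, $A_\emptyset(t)=\tau_t^{\{p_u\}}(a_u)$ and $b_\emptyset=1$. If $\pi$ is a chain and $e$ is a pair with $\widetilde W_e\ne0$ which meets $Z_\pi$, then $\pi e$ is a chain, and
\[
Z_{\pi e}=(Z_\pi\cup e)^+,\qquad b_{\pi e}=2M\|\widetilde W_e\|\,b_\pi,
\]
\[
A_{\pi e}(t)=i\int_0^t\tau^{Z_\pi\cup e}_{t-s}\big([\widetilde W_e,A_\pi(s)]\big)\,ds .
\]
The operator $A_\pi(t)$ is self-adjoint, is supported in $Z_\pi$ and has norm at most $b_\pi$.

If $\pi$ has length $k$, then $Z_\pi$ is covered by $k+1$ balls of radius $(k+1)M$ in the torus of boxes. Thus it contains at most $C_kM^d$ boxes and at most $C_k\ell^{d+1}$ sites. Its diameter in $\Lambda$ is at most $C_kR$. By (\ref{esmall}),
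\begin{equation}\label{echain}
\sum_{|\pi|=k}b_\pi\le C_k\big(M^{d+1}\ell^{-\beta/2}\big)^k\le C_k\ell^{-k\beta/4}.
\end{equation}

We also need a bound in which the initial site varies. Let $G_k$ be the supremum over the boxes $p$ of the sum of all $b_\pi$ with $|\pi|=k$ and $p\in Z_\pi$, where the sum runs over all $u$ as well. Then $G_0\le CM^d\ell^d$. Suppose $p\in Z_{\pi e}$. Then there is a box $p'$ with $|p-p'|\le M$ such that either $p'\in Z_\pi$, or $e=\{p',p''\}$ with $p''\in Z_\pi$. Hence $G_{k+1}\le C_kM^{2d+1}\ell^{-\beta/2}G_k$ by (\ref{esmall}). Consequently
\begin{equation}\label{eG}
G_k\le C_k\ell^{d+1}.
\end{equation}

Fix $m$, independent of $L$, such that $\ell^{-m\beta/4}\le L^{-d-1}$. Define $A_u(t)=\sum_{|\pi|<m}A_\pi(t)$, so that $A_u(0)=a_u$. When we differentiate and use (\ref{eloc}), the commutators with the $\widetilde W_e$ cancel, except for those of the chains of length $m-1$. So (\ref{echain}) with $k=m$ gives
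\begin{equation}\label{eres}
\big\|i[\widetilde H,A_u(t)]-A_u'(t)-i[W,A_u(t)]\big\|\le CL^{-d-1}.
\end{equation}

\step3 Let $B$ be supported in a set $Z$ of at most $L^{d/2}$ sites. The terms of $W$ with both ends in $Z$ contribute at most $C|Z|^2R^{-\alpha}\|B\|$ to $[W,B]$. The other terms contribute
\[
\sum_{v\in Z}\sum_{i,j}\,[a^i_v,B]\sum_{y\notin Z,\ |y-v|>R}g^{ij}_{vy}a^j_y .
\]
By (\ref{elin}) the last sum has norm at most $CL^{d/2}R^{-\alpha}=CL^{-d/2}\eta$ on $\Omega$. Hence $\|[W,B]\Omega\|\le C|Z|L^{-d/2}\eta\,\|B\|$. Summing over the chains we get $\|[W,A_u(t)]\Omega\|\le C\ell^{d+1}L^{-d/2}\eta$.

Let $\widetilde\tau$ be the dynamics of $\widetilde H$. Then
\[
\widetilde\tau_t(a_u)-A_u(t)=\int_0^t\widetilde\tau_{t-s}\big(i[\widetilde H,A_u(s)]-A_u'(s)\big)\,ds .
\]
Apply this to $\Omega$ and use (\ref{etilde}) and (\ref{eres}). The result is
\begin{equation}\label{eapprox}
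\|e^{itH}a_u\Omega-A_u(t)\Omega\|\le CT\big(\ell^{d+1}L^{-d/2}\eta+L^{-d-1}\big).
\end{equation}

\step4 Let $\chi_0$ be a smooth, odd and nondecreasing function which vanishes on $[0,\gamma/2]$ and equals $\frac12$ on $[\gamma,\infty)$. Choose $k\le C\log L$ with $2^{k-1}\gamma\ge L$ and put $\chi(\lambda)=\chi_0(\lambda)-\chi_0(2^{-k}\lambda)$. Then $|\chi|\le\frac12$, and $\chi=\frac12$ on $[\gamma,L]$. The function $\chi$ is the sum of $k$ dyadic dilates of one function in $C_c^\infty(\R)$. Hence $\chi(\lambda)=\int f(t)e^{it\lambda}dt$, where $f$ is purely imaginary and $\int|f(t)|(1+|t|)^ndt\le C_n\log L$ for all $n$. Define
\[
c_u=\tfrac12a_u-\int_{-T}^Tf(t)A_u(t)\,dt .
\]
Then $c_u+c_u^*=a_u$. Statements (b) and (c) follow from Step~2, in particular (\ref{eG}), since $\ell^{d+1}\log L\le CL^\varepsilon$.

Finally, $a_u\Omega$ is orthogonal to $\Omega$ and $\|H^na_u\Omega\|\le C_n$. So $(\frac12-\chi(H))a_u\Omega=O(L^{-\infty})$. Also $\int_{|t|>T}|f|=O(L^{-\infty})$. Because $T\ell^{d+1}\eta\log L\le CL^{\varepsilon}\eta\le C$, it follows from (\ref{eapprox}) that $\|c_u\Omega\|\le CL^{-d/2}$.
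\end{proof}

\section{Reduction of the range}\label{Sred}

Apply Proposition~\ref{pann} to each family $(a^i_u)_{u}$, denote the result by $c^i_u$ and set
\[
\mathcal N=\sum_{u,i}(c^i_u)^*c^i_u .
\]
Then $\ex{\mathcal N}\le C$. Although $W$ can have a large norm, it is small relative to $\mathcal N$.

\begin{lemma}\label{ldom}
$\pm W\le C\eta\,\mathcal N+CL^{-\beta/4}$.
\end{lemma}

\begin{proof}
One has $2W=\sum_{i,j}\sum_ua^i_uO^{ij}_u$, where $O^{ij}_u=\sum_{|v-u|>R}g^{ij}_{uv}a^j_v$. Fix $i,j$ and drop them from the notation. Let $r_u^2=\sum_{|v-u|>R}g_{uv}^2$. Then $\sum_ur_u^2\le C\eta^2$. Write
\[
a_uO_u=c_u^*O_u+O_uc_u+[c_u,O_u].
\]
By Proposition~\ref{pann}(b) and (c) the commutator has norm at most $CL^{2\varepsilon}R^{-\alpha}$. Hence
\[
\pm\sum_ua_uO_u\le\eta\,\mathcal N+\eta^{-1}\sum_uO_u^2+C\eta L^{2\varepsilon}.
\]
Next, $O_u=B_u+B_u^*$ with $B_u=\sum_{|v-u|>R}g_{uv}c_v$. Therefore
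\[
O_u^2\le2B_u^*B_u+2B_uB_u^*=4B_u^*B_u+2[B_u,B_u^*].
\]
The Cauchy--Schwarz inequality gives $B_u^*B_u\le r_u^2\,\mathcal N$. By Proposition~\ref{pann}(b) and (c) one has $\sum_{v'}\|[c_v,c_{v'}^*]\|\le CL^{3\varepsilon}$ for all $v$. So $\|[B_u,B_u^*]\|\le CL^{3\varepsilon}r_u^2$ by the Schur test. It follows that $\sum_uO_u^2\le C\eta^2(\mathcal N+L^{3\varepsilon})$. This proves the lemma, since $\eta L^{3\varepsilon}\le L^{-\beta/4}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tred}}]
Expanding the products $c_u^*c_u$ one writes $\mathcal N=\sum_Y\mathcal N_Y$ with self-adjoint terms, such that $\mathcal N_Y=0$ if $\diam Y>CR$ and $\sum_{Y\ni y}|Y|\,\|\mathcal N_Y\|\le CL^{3\varepsilon}$.

Average this interaction over the conjugations with $e^{i\phi Q}$, and also over the powers of $\mathcal T$ if $H$ commutes with $\mathcal T$. These operations leave $W$ and the state $\ex{\cdot}$ invariant. So the averaged operator $\overline{\mathcal N}$ still satisfies the above bounds, Lemma~\ref{ldom} and $\ex{\overline{\mathcal N}}\le C$. With $C$ as in Lemma~\ref{ldom} define
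\[
H'=H-W+C\eta\,\overline{\mathcal N}.
\]
Then (a) and (c) are valid. Moreover, $H'\ge H-CL^{-\beta/4}$ and $\ex{H'}\le CL^{-\beta/4}$. By the min-max principle the lowest eigenvalue of $H'$ is at most $CL^{-\beta/4}$ and the second is at least $\gamma-CL^{-\beta/4}$. Finally, the ground state $\Omega'$ satisfies
\[
\gamma\big(1-|(\Omega,\Omega')|^2\big)\le(\Omega',H\Omega')\le CL^{-\beta/4}.
\]
This gives (b) for a suitable choice of the phase.
\end{proof}

Write $\ex A'=(\Omega',A\Omega')$ and let $\tau'$ be the dynamics of $H'$. Fix an even nonnegative $\zeta\in C_c^\infty(-\gamma/2,\gamma/2)$ with $\zeta(0)=1$, and write $\zeta(\lambda)=\int\varphi(t)e^{it\lambda}dt$. The Schwartz function $\varphi$ is real and even, and $\varphi(0)>0$.

Note that $L/R$ is a positive power of $L$. So by (\ref{eLR}) the dynamics $\tau'$ crosses a distance proportional to $L$ only up to $O(L^{-\infty})$, as long as $|t|\le(L/R)^{1/2}$. Larger times contribute $O(L^{-\infty})$ to integrals against $\varphi$. A first consequence is clustering for observables with arbitrarily large supports.

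\begin{cor}\label{cclust}
Let $A$ and $B$ be contractions whose supports have distance at least $L/10$. Then
\[
\ex{AB}'-\ex A'\ex B'=O(L^{-\infty})\quad\mbox{and}\quad|\ex{AB}-\ex A\ex B|\le CL^{-\beta/8}.
\]
\end{cor}

\begin{proof}
We argue as in \cite{HK}. Put $k(t)=\ex{[A,\tau'_t(B)]}'$. If $\lambda\ge\gamma/2$, then $\int\varphi(t)\,t^{-1}\sin(t\lambda)\,dt=\pi\varphi(0)$. Since $A$ and $B$ commute, the spectral theorem gives
\[
2\pi\varphi(0)\big(\ex{AB}'-\ex A'\ex B'\big)=\int\varphi(t)\,\frac{k(t)-k(-t)}{2it}\,dt .
\]
The right hand side is $O(L^{-\infty})$ by (\ref{eLR}). The second estimate follows from the first and Theorem~\ref{tred}(b).
\end{proof}

\section{The Lieb--Schultz--Mattis theorem}\label{SLSM}

For $H'$ we can use the dressed charge of \cite{Has1} and \cite{BBDF}. We give the argument in full, since the range of $H'$ grows with $L$.

\begin{proof}[{\bf Proof of Theorem~\ref{tLSM}}]
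The vectors $\Omega$ and $\Omega'$ are eigenvectors of $Q$ and are not orthogonal. So $\varrho:=\ex Q/L=\ex Q'/L$, and $L\varrho\in\Z$.

For all $a\in\Z$ let $S_a$ be the slab $|x_1-a|\le L/20$ and let $S_a^+$ be its part with $x_1>a$. Define $I_a=\sum_Yi[\Phi_Y,Q_{S_a^+}]$, where the sum is over all $Y$ which meet both sides of the cut between $x_1=a$ and $x_1=a+1$. Let $K_a$ be the normalized partial trace of
\begin{equation}\label{eKa}
\int\varphi(t)\int_0^t\tau'_s(I_a)\,ds\,dt
\end{equation}
over the complement of $S_a$. The partial trace is an average of conjugations with unitaries outside $S_a$. Hence (\ref{eLR}) shows that $K_a$ differs from (\ref{eKa}) by $O(L^{-\infty})$. The operators $K_a$ are self-adjoint, neutral, and translates of each other.

Let $b\in\{\lfloor L/2\rfloor,\lfloor L/2\rfloor+1\}$ and $\Gamma=\{x:0<x_1\le b\}$. The $\Phi_Y$ are neutral, so $i[H',Q_\Gamma]=I_0-I_b$. Therefore
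\[
\overline Q:=Q_\Gamma+K_0-K_b=\int\varphi(t)\,\tau'_t(Q_\Gamma)\,dt+O(L^{-\infty}).
\]
By the gap and translation invariance the integral maps $\Omega'$ to $\ex{Q_\Gamma}'\Omega'=b\varrho\,\Omega'$. It follows that
\[
\ex{e^{2\pi i\overline Q}}'=e^{2\pi ib\varrho}+O(L^{-\infty}).
\]

Define $V_a=\exp\big(2\pi i(Q_{S_a^+}+K_a)\big)$. Charges have integer spectrum and $K_b$ commutes with $Q_{S_b}$. Hence $e^{2\pi i\overline Q}=V_0V_b^*$. Now Corollary~\ref{cclust} and translation invariance give
\[
e^{2\pi ib\varrho}=|\ex{V_0}'|^2+O(L^{-\infty}).
\]
The right hand side is the same for both values of $b$, so $e^{2\pi i\varrho}=1+O(L^{-\infty})$. Since $L\varrho\in\Z$, this forces $\varrho\in\Z$ if $L$ is large.
\end{proof}

The traditional form of the theorem is an immediate consequence. It applies, for instance, to the dipolar XY and Heisenberg models in the plane.

\begin{cor}
Consider half-odd-integer spins with two-body interactions bounded by $|x-y|^{-\alpha}$, where $\alpha>d$. Suppose that the Hamiltonian is invariant under $\mathcal T$, under all spin rotations about the third axis, and under the rotation by $\pi$ about the first axis. Let $L_2\cdots L_d$ be odd. Then the difference of the two lowest eigenvalues, counted with multiplicity, tends to $0$ as $L\to\infty$.
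\end{cor}

\begin{proof}
Take $q=S^3+\frac12$. After averaging over $e^{i\phi Q}$ all terms are neutral. A unique ground state has $\sum_x\ex{S^3_x}=0$, so $\ex Q/L=\frac12L_2\cdots L_d\notin\Z$. Now apply Theorem~\ref{tLSM} with an arbitrary $\gamma$.
\end{proof}

\section{The Hall conductance}\label{SHall}

In this section $d=2$ and $L_1=L_2=L$. We spread each flux uniformly over the torus. Its generator is then a normal fluctuation in the sense of \cite{GVV}, and two flux insertions satisfy a Weyl relation whose phase is the conductance.

Let $P^\perp$ be the projection onto $\Omega^\perp$. A {\bf gauge field} is a real antisymmetric function $A$ on $\Lambda\times\Lambda$ with $|A_{xy}|\le20|x-y|/L$. Put $j_{xy}=i[q_x,h_{xy}]=i[q_x,w_{xy}]=-j_{yx}$ and
\[
J(A)=\sum_{\{x,y\}}A_{xy}\,j_{xy},\qquad\xi(A)=H^{-1}J(A)\Omega .
\]
Then $J_k=J(A^k)$ with $A^k_{xy}=(x_k-y_k)/L$. For a real function $f$ write $Q_f=\sum_x f(x)q_x$ and $(df)_{xy}=f(x)-f(y)$. Then $J(df)=i[Q_f,H]$, and hence
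\begin{equation}\label{egauge}
i\xi(df)=(Q_f-\ex{Q_f})\Omega .
\end{equation}

We need one more variance bound. Let $X=\sum_ZX_Z$, where $X_Z$ is supported in $Z$, $|Z|\le k$ and $\sum_{Z\ni y}\|X_Z\|\le b$ for all $y$. Then $[H,X]$ is a sum of the same kind, with $k+1$ and $Ckb$ in place of $k$ and $b$. So
\begin{equation}\label{evar}
\gamma\|P^\perp X\Omega\|^2\le\ex{[X^*,[H,X]]}\le Ck\,b^2L^2 .
\end{equation}

\begin{lemma}\label{lK}
One has $\|\xi(A)\|\le C$ for every gauge field $A$. Moreover, for all $\delta\in(0,1)$ there are $\rho$ and $C_\delta$, independent of $L$, and neutral self-adjoint operators $k_{xy}=-k_{yx}$ with the following properties. They vanish if $|x-y|>\rho$, they are supported within distance $\rho$ of $x$, $\|k_{xy}\|\le C_\delta$, and $K(A)=\sum_{\{x,y\}}A_{xy}k_{xy}$ satisfies
\[
\|K(A)\Omega-i\xi(A)\|\le\delta
\]
for every gauge field $A$.
\end{lemma}

\begin{proof}
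For $r\ge0$ let $J_r(A)$ be the part of $J(A)$ with $|x-y|\le r$. Since $\ex{[q_x,a^i_x]}=0$, the operator $j_{xy}$ has the same form as $w_{xy}$ in (\ref{ecentre}). A sum over pairs is twice the average, over all $X\subset\Lambda$, of its part with $x\in X$ and $y\notin X$. So Lemmas~\ref{lquad} and~\ref{lconc} give
\[
\|P^\perp(J(A)-J_r(A))\Omega\|^2\le\frac C{L^2}\sum_{|x-y|>r}|x-y|^{2-2\alpha}\le C(1+r)^{4-2\alpha}.
\]
With $r=0$ this is the first statement. As $\alpha>2$, we can fix $r$ such that $\|\xi(A)-H^{-1}J_r(A)\Omega\|\le\delta/3$.

Applying (\ref{evar}) to $\ad_H^n(J_r(A))$ we find $\|H^nP^\perp J_r(A)\Omega\|\le C_rC^nn!$ for all $n$. Hence $\|e^{cH}P^\perp J_r(A)\Omega\|\le C_r$ for some $c>0$. By Bernstein's weighted approximation theorem (see \cite{Lub}, Section~1), every bounded continuous function on $\R$ is a limit of polynomials in the norm $\sup_\lambda e^{-c|\lambda|}|\cdot|$. Apply this to an odd function which equals $1/\lambda$ for $|\lambda|\ge\gamma$, and take odd parts. We obtain a real odd polynomial $p$, independent of $L$, $H$ and $A$, with
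\[
\|(p(H)-H^{-1})J_r(A)\Omega\|\le\delta/3 .
\]
The operator $i\,p(\ad_H)(J_r(A))$ is self-adjoint and maps $\Omega$ to $i\,p(H)J_r(A)\Omega\in\Omega^\perp$.

Finally, let $H_{r'}$ be $H$ without the terms of length larger than $r'$. The difference $(p(\ad_H)-p(\ad_{H_{r'}}))(J_r(A))$ satisfies the hypotheses of (\ref{evar}) with $k\le\deg p+2$ and $b\le C_{r,p}\,(r')^{-\beta}/L$. So if $r'$ is large, then it maps $\Omega$ within $\delta/3$ of $\mathbb C\Omega$. For $|x-y|\le r$ let $k_{xy}$ be $i\,p(\ad_{H_{r'}})(j_{xy})$ minus its expectation, and let $k_{xy}=0$ otherwise.
\end{proof}

Fix $\delta$. Constants $C$ without subscript do not depend on $\delta$, and $X\simeq Y$ means $\|X-Y\|\le C_\delta/L$. Consider sums $\sum_xX_x$ of neutral operators, with $X_x$ supported within distance $C_\delta$ of $x$. We call such a sum a {\bf fluctuation} if $\|X_x\|\le C_\delta/L$ and an {\bf average} if $\|X_x\|\le C_\delta/L^2$. Each $K(A)$ is a fluctuation. The commutator of two fluctuations is an average. The commutator of an average with a fluctuation or an average is $\simeq0$. If $Z$ is a skew-adjoint average, then (\ref{evar}) gives
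\begin{equation}\label{eLLN}
e^Z\Omega\simeq e^{\ex Z}\Omega .
\end{equation}
If $X$ and $Y$ are self-adjoint fluctuations, then
\begin{equation}\label{eBCH}
e^{iX+Z}\simeq e^{iX}e^Z\quad\mbox{and}\quad e^{iX}e^{iY}\simeq e^{i(X+Y)}e^{-[X,Y]/2}.
\end{equation}
Indeed, the derivatives of $e^{-s(iX+Z)}e^{isX}e^{sZ}$ and $e^{-is(X+Y)}e^{isX}e^{isY}e^{s^2[X,Y]/2}$ on $[0,1]$ are bounded by a multiple of the norms of $[X,Z]$, $[X,[X,Y]]$ and $[Y,[X,Y]]$.

A {\bf twist} is a function $\theta\colon\Lambda\to\R/\Z$ with Lipschitz constant at most $20/L$. On sets of bounded diameter it has a real lift, which is unique up to an integer. So the following operators are well defined:
\[
U_\theta=e^{2\pi iQ_\theta},\qquad K_\theta=K(d\theta),\qquad V_\theta=U_\theta\,e^{-2\pi iK_\theta}.
\]
For a fluctuation $X$ put $\mathcal D_\theta X=\sum_x[Q_{\theta^x},X_x]$, where $\theta^x$ is a lift of $\theta$ on the support of $X_x$. Since $X_x$ is neutral, one may subtract a constant from $\theta^x$ and make it of size $C_\delta/L$. Therefore $\mathcal D_\theta X$ is an average and $U_\theta^*XU_\theta\simeq X-2\pi i\,\mathcal D_\theta X$. Together with (\ref{eBCH}) this gives
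\begin{equation}\label{eprod}
V_\theta V_{\theta'}\simeq V_{\theta+\theta'}\exp\big(-4\pi^2\mathcal D_{\theta'}K_\theta-2\pi^2[K_\theta,K_{\theta'}]\big)
\end{equation}
whenever $\theta$, $\theta'$ and $\theta+\theta'$ are twists. Let $\theta_k(x)=x_k/L$, so that $K_k:=K_{\theta_k}=K(A^k)$.

We say that a unitary $V$ {\bf almost fixes} $\Omega$ if $\|V\Omega-z\Omega\|\le C\delta+o(1)$ for some $z$ with $|z|=1$. Here $o(1)\to0$ as $L\to\infty$ for fixed $\delta$, uniformly in $H$. An equivalent condition is $|\ex V|\ge1-C\delta^2-o(1)$.

\begin{lemma}\label{lfix}
The operators $V_{\theta_1}$ and $V_{\theta_2}$ almost fix $\Omega$.
\end{lemma}

\begin{proof}
First let $f$ be a real function with Lipschitz constant at most $20/L$. By (\ref{egauge}) and Lemma~\ref{lK},
\begin{equation}\label{edress}
\|(Q_f-K_f-\ex{Q_f})\Omega\|\le\delta .
\end{equation}
So $e^{2\pi i(Q_f-K_f)}$ almost fixes $\Omega$. The function $Y(\phi)=e^{-i\phi Q_f}e^{i\phi(Q_f-K_f)}$ satisfies $Y'(\phi)\simeq(-iK_f-\phi\,\mathcal D_fK_f)Y(\phi)$ on $[0,2\pi]$. Hence
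\[
e^{2\pi i(Q_f-K_f)}\simeq V_f\,e^{-2\pi^2\mathcal D_fK_f}.
\]
By (\ref{eLLN}) also $V_f$ almost fixes $\Omega$.

Next let $\vartheta$ be the twist which depends only on $x_k$, increases linearly from $0$ to $1$ for $0\le x_k\le\lfloor L/4\rfloor$, and vanishes in $\R/\Z$ elsewhere. Let $\vartheta'$ be its translate by $\lfloor L/2\rfloor$ in the direction $k$. Then $\vartheta-\vartheta'$ has a real Lipschitz lift $f$, and $V_f=V_\vartheta V_{-\vartheta'}$. The supports of the two factors have distance at least $L/10$. Corollary~\ref{cclust} gives
\[
|\ex{V_\vartheta}|\ge|\ex{V_\vartheta}\ex{V_{-\vartheta'}}|\ge|\ex{V_f}|-o(1).
\]
So $V_\vartheta$ almost fixes $\Omega$. Finally, $\theta_k-\vartheta$ has a real Lipschitz lift as well. The lemma now follows from (\ref{eprod}) and (\ref{eLLN}), applied to $V_\vartheta V_{\theta_k-\vartheta}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tHall}}]
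By (\ref{eprod}) and (\ref{eLLN}),
\[
V_{\theta_1}V_{\theta_2}\Omega\simeq e^{4\pi^2\omega}\,V_{\theta_2}V_{\theta_1}\Omega,
\qquad\omega=\ex{\mathcal D_{\theta_1}K_2-\mathcal D_{\theta_2}K_1-[K_1,K_2]}.
\]
Hence Lemma~\ref{lfix} implies that $|e^{4\pi^2\omega}-1|\le C\delta+o(1)$. It remains to identify $\omega$.

Split the torus into two halves according to the first coordinate. For each half $\Gamma$ put $B_{xy}=\frac12(\mathbf 1_\Gamma(x)+\mathbf 1_\Gamma(y))A^2_{xy}$. These two gauge fields add up to $A^2$. Choose a real function $f$ with Lipschitz constant at most $20/L$ which is a lift of $\theta_1$ on the $L/8$-neighbourhood of $\Gamma$. Then
\[
\mathcal D_{\theta_1}K(B)-[K_1,K(B)]=[Q_f-K_f,K(B)].
\]
By (\ref{edress}) and Lemma~\ref{lK} the expectation of the right hand side is bounded by $2\delta\|K(B)\Omega\|\le C\delta$. Adding the two halves gives $|\ex{\mathcal D_{\theta_1}K_2}-\ex{[K_1,K_2]}|\le C\delta$. In the same way $|\ex{\mathcal D_{\theta_2}K_1}+\ex{[K_1,K_2]}|\le C\delta$. Moreover, Lemma~\ref{lK} shows that $\ex{[K_1,K_2]}=2i\operatorname{Im}(K_1\Omega,K_2\Omega)$ differs from $i\sigma_H$ by at most $C\delta$.

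Thus $|\omega-i\sigma_H|\le C\delta$, and therefore $|e^{4\pi^2i\sigma_H}-1|\le C\delta+o(1)$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
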